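# Universal initial points for the harmonic Newton method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate the global convergence of Newton's method for harmonic polynomials $f=p+\overline q$ with $\deg p=n>\deg q$. Our main result is that for each $n$ there is a finite set of initial points from which the method finds a zero of every such polynomial with zeros in the unit disk. No separation or conditioning of the zeros is assumed. In particular, the harmonic analogue of Smale's conjecture on the area of the set of convergence holds. In contrast, no finite set finds all zeros once $\deg q\ge1$, which answers a question of Sète and Zur. For every $n\geq3$ we also construct harmonic polynomials with $n^2$ zeros and an attracting cycle, disproving a conjecture of De Leo. The main tools are a Gauss–Lucas theorem and an index formula for harmonic polynomials.

**Keywords:** Harmonic polynomials; Newton's method; universal initial points; basins of attraction; Gauss–Lucas theorem.

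**Mathematics Subject Classification:** 30C15; 31A05; 37F10; 65H10.

## 1 Introduction

A harmonic polynomial is a function $f=p+\overline q$, where $p$ and $q$ are analytic polynomials. Sète and Zur [15] wrote Newton's method for the real system $f=0$ as the iteration of
$$
H_f(z)=z-\frac{\overline{p'(z)}f(z)-\overline{q'(z)f(z)}}{|p'(z)|^2-|q'(z)|^2}. \tag{1.1}
$$

The number of zeros of harmonic polynomials has received much attention; see [18, 12, 13], and [11] for the connection with gravitational lensing. Less is known about their computation. The convergence theorems in [15] are local, and the continuation method in [16] builds its initial points from the poles and caustics of the given function.

For analytic polynomials there is a global theory. Suppose that the zeros lie in the unit disk. Smale [17] conjectured that the convergent initial points occupy a proportion of the disk $|z|<2$ that is bounded below in terms of the degree, and Friedman [7] proved this. Manning [14] gave a finite set of initial points that always finds a zero. Hubbard, Schleicher and Sutherland [10] gave one that finds all zeros. Sète and Zur [15, Sect. 7] asked for a set of the latter kind for harmonic polynomials, and for an analysis of the points of indeterminacy of $H_f$.

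The methods of complex dynamics do not apply to (1.1). The map is not conformal, it has curves of poles, and the basin of a singular zero need not contain a neighborhood of that zero. Global results in two variables mostly concern special systems, such as two quadratic equations [9]. On the real line, Barna [1] proved convergence almost everywhere for polynomials with only real zeros. De Leo [3], [4, Conj. 2] conjectured the same for real polynomial maps of the plane without non-real roots.

We prove three results for harmonic polynomials with $n=\deg p>m=\deg q$ and zeros in the unit disk.

1. There is a $\delta_n>0$ such that some basin of attraction always contains a disk of radius $\delta_n$ inside $|z|<2$. Hence a fixed finite grid always finds a zero (Theorem 5.2).
2. For all $n>m\ge1$, every finite set of initial points misses a zero of some such polynomial. Random initial points do not remedy this (Theorem 6.2).
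3. For every $n\ge3$, the method can fail on an open set even if $f$ has $n^2$ zeros (Theorem 7.1).

The first result is the main one. Its proof uses compactness and gives no numerical value for $\delta_n$.

Section 2 fixes the notation. In Section 3 we count and locate the points of indeterminacy. Section 4 shows that backward orbits escape to infinity, which replaces Montel's theorem. Sections 5–7 contain the three results, and Section 8 lists open questions.

## 2 Mathematical background

### 2.1 Harmonic polynomials

See [5] for general facts on harmonic mappings. We write $f=u+iv$, denote the real derivative by $Df$, and put $\partial_\eta f=Df\,\eta$. The Jacobian is $J_f=|p'|^2-|q'|^2$, and $\mathcal C=\{J_f=0\}$ is the critical set. Zeros in $\mathcal C$ are *singular*. At a point $z_0$ we expand
$$
f(z_0+z)=\sum_{k\ge0}\bigl(a_kz^k+\overline{b_kz^k}\bigr),\qquad b_0=0. \tag{2.1}
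$$

Let $\mathcal P_n$ be the set of harmonic polynomials of the form $z^n+{}$terms of lower degree. Let $\mathcal P_n(\mathbb D)$ be the subset with all zeros in the closed unit disk. By Wilmshurst's theorem [18], every $f\in\mathcal P_n$ has at most $n^2$ zeros.

The *index* of an isolated zero is the winding number of the function on small circles around it. We write $Z^+(f)$ for the set of zeros of positive index.

**Definition 2.1.** A zero $z_0$ is *tame of order $k$* if the first non-vanishing term in (2.1) has degree $k$ and $|a_k|\ne|b_k|$. Other zeros are *wild*.

The tame zeros of order one are the non-singular zeros. Those of higher order are called *multiple*. At a wild zero of $f\in\mathcal P_n$, the first term of (2.1) takes its values in a line. After multiplying $f$ by a constant, $u$ and $v$ therefore vanish to orders $k<l<\infty$. We call $(k,l)$ the *type* of the zero and denote the lowest homogeneous parts of $u,v$ by $u_0,v_0$. Being harmonic, they are products of $k$ and $l$ pairwise non-proportional real linear forms, respectively.

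### 2.2 The harmonic Newton map

We have $H_f(z)=z-Df(z)^{-1}f(z)$ outside $\mathcal C$, and we put $H_f(z)=z$ at singular zeros. The basin $A(z_*)$ of a zero consists of the points whose orbit is defined and converges to $z_*$.

Replacing $f$ by $L\circ f$, with $L$ real-linear and invertible, does not change $H_f$. Hence $\mathcal P_n$ represents all harmonic polynomials of degree $n$ with $|a_n|\ne|b_n|$. A substitution $z\mapsto az+b$ conjugates $H_f$. We often use that finite orbits outside $\mathcal C$ depend continuously on $f$, and that compact subsets of the basin of a non-singular zero persist under perturbation of $f$.

For $f\in\mathcal P_n$, $n\geq2$, and $w\in\mathbb C$, let
$$
P_w(z)=f(z)+Df(z)(w-z)=p(z)+p'(z)(w-z)+\overline{q(z)+q'(z)(w-z)}.
$$
This is again a harmonic polynomial in $z$, and
$$
P_w\in(1-n)\mathcal P_n,\qquad P_w(w)=f(w),\qquad DP_w(w)=0. \tag{2.2}
$$
For $z\notin\mathcal C$, we have $H_f(z)=w$ if and only if $P_w(z)=0$.

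The next lemma describes orbits approaching a small cluster of zeros.

**Lemma 2.2.** Let $n\ge k\ge2$, $\lambda=1-1/k$, and $C,\theta>0$. There are $r,R>0$ with the following property. Let $f$ have degree at most $n$, and suppose that its expansion at $0$ satisfies $a_k=1$, $b_k=0$, and, for some $\rho\geq0$,
$$
|a_j|+|b_j|\le C\rho^{k-j}\quad(j<k),\qquad |a_j|+|b_j|\le C\quad(j>k).
$$
Then, for $N\geq0$ and $z\ne0$ with $R\rho\lambda^{-N}\le|z|\le r$,
$$
H_f^N(z)=\lambda^Nz\,e^{E(z)},\qquad |E(z)|\le\theta,\qquad |z|\,\|DE(z)\|\le\theta .
$$

*Proof.* Put $\varepsilon(z)=|z|+\rho/|z|$. Where $\varepsilon(z)$ is small, $D^j(f-z^k)=O(\varepsilon(z)|z|^{k-j})$ for $j=0,1,2$. In the coordinate $\log z$, the map $H_f$ is therefore the translation by $\log\lambda$, up to an error $O(\varepsilon(z))$ in the $C^1$ sense. As long as the accumulated error is at most $1$, the sum of $\varepsilon$ along the orbit is bounded by two geometric series and is $O(r+1/R)$. For small $r$ and large $R$, the claim follows by induction and the chain rule. ∎

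The case $\rho=0$ shows that multiple tame zeros are attracting. Hence the basins of all tame zeros are open. We denote their union by $B(f)$.

## 3 Zeros and points of indeterminacy

The degree of $f\in\mathcal P_n$ equals its winding number at infinity. This lets us apply the classical Hermite–Biehler argument on lines.

**Lemma 3.1.** Let $f\in\mathcal P_n$, $|\xi|=1$, $\eta=i\xi$ and $s\in\mathbb R$.

1. If $\operatorname{Re}(\bar\xi z)\le s$ on $Z^+(f)$, then all roots of the polynomial $g_s(t)=f(s\xi+t\eta)$, defined by its values for real $t$, lie in the closed upper half-plane. Moreover,
$$
\operatorname{Im}\bigl(\overline{f(z)}\,\partial_\eta f(z)\bigr)\ge0\qquad\text{for }\operatorname{Re}(\bar\xi z)\ge s. \tag{3.1}
$$
2. If $\operatorname{Re}(\bar\xi z)<s$ on $Z^+(f)$, then (3.1) is strict wherever $f(z)\ne0$.

*Proof.* The polynomial $g_s$ has degree $n$ and leading coefficient $\eta^n$. Suppose first that it has no real root, and let $n_-$ roots lie in the lower half-plane. Its argument increases by $(n-2n_-)\pi$ along $\mathbb R$. The argument of $f$ increases by $n\pi+o(1)$ along a large semicircle. Hence $n_-$ is the sum of the indices of the zeros of $f$ in $\operatorname{Re}(\bar\xi z)>s$. Under the assumption in 1, this gives $n_-=0$.

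In general, we approximate $s$ from above. The same conclusion holds for all larger $s$, and (3.1) follows from
$$
\operatorname{Im}\frac{g_s'(t)}{g_s(t)}=\sum_j\frac{\operatorname{Im}t_j}{|t-t_j|^2},
$$
where the $t_j$ are the roots.

The coefficient of $t^{n-1}$ shows that $\sum_j\operatorname{Im}t_j=ns+\text{const}$. In case 2, this sum is non-negative for a slightly smaller value of $s$. Thus it is positive at $s$ and beyond. ∎

For the expansion (2.1) at $0$, put $\rho_k(f)=\max_{j<k}(|a_j|+|b_j|)^{1/(k-j)}$.

**Corollary 3.2.** The coefficients of the polynomials in $\mathcal P_n(\mathbb D)$ are uniformly bounded.

*Proof.* Suppose that $r_j=\rho_n(f_j)\to\infty$. A subsequence of $r_j^{-n}f_j(r_jz)$ converges to some $F\in\mathcal P_n$ with $\rho_n(F)=1$, while the zeros tend to $0$. Apply Lemma 3.1 with $s>0$, and let $j\to\infty$ and then $s\to0$. For every $|\eta|=1$, the roots of $F(t\eta)$ lie in the closed upper half-plane. Replacing $\eta$ by $-\eta$ shows that they are real.

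Thus the coefficients $a_k\eta^{k-n}+\overline{b_k}\eta^{-k-n}$ of $\eta^{-n}F(t\eta)$ are real for all $\eta$. For $k<n$ only negative powers of $\eta$ occur, so $a_k=b_k=0$. This contradicts $\rho_n(F)=1$. ∎

**Lemma 3.3.** Let $0$ be a wild zero of $f$ of type $(k,l)$. Suppose that, for all $\xi$ in an open arc, $\operatorname{Im}(\bar f\,\partial_{i\xi}f)$ does not change sign in $\operatorname{Re}(\bar\xi z)\ge0$. Then $l=k+1$.

*Proof.* Choose $\eta=i\xi$ with $u_0(\eta)v_0(\eta)\ne0$. The leading term $u_0\partial_\eta v_0-v_0\partial_\eta u_0$ does not change sign on the line $\xi+\mathbb R\eta$. On this line, $u_0$ and $v_0$ have $k$ and $l$ simple zeros, and $v_0/u_0$ is monotone between its poles. There is a pole between any two of its zeros, so $l\le k+1$. ∎

The numerator in (1.1) is the conjugate of
$$
W_f=p'\bar f-q'f=2i(u\,\partial_zv-v\,\partial_zu).
$$
We call $z$ a *saddle* if $W_f(z)=0\ne f(z)$. The saddles are the critical points of $\arg f$. They are also the points, other than zeros of $f$, at which the fraction in (1.1) is $0/0$.

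**Theorem 3.4.** Every $f\in\mathcal P_n$ has finitely many saddles. They lie in the convex hull of $Z^+(f)$, and $W_f$ has positive index at each of them. Moreover,
$$
\#\{\text{tame zeros}\}=1+\sum_{\text{saddles}}\operatorname{ind}W_f+\sum_{\text{wild zeros}}(l-k-1). \tag{3.2}
$$
In particular, $f$ has a tame zero.

*Proof.* The location of the saddles follows from Lemma 3.1(2). We show that all zeros of $W_f$ are isolated, and compute their indices. We move the point under consideration to $0$ and use $W_{L\circ f}=(\det L)W_f$.

At a tame zero we may assume $f=z^k+O(|z|^{k+1})$. Then $W_f=kz^{k-1}\bar z^k+O(|z|^{2k})$ has index $-1$. Likewise, $W_f$ has winding number $-1$ on large circles.

Write $u=\operatorname{Re}U$ and $v=\operatorname{Re}V$ with analytic $U,V$, so that $W_f=i(uV'-vU')$. At a saddle we may assume $V(0)=0\ne u(0)$. Then $V$ vanishes to some order $l\ge2$, and $W_f=iu(0)V'+O(|z|^l)$ has index $l-1\geq1$.

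At a wild zero, let $U$ and $V$ vanish to orders $k<l$. Then
$$
W_f=iU'G,\qquad G=u\varphi-v,\qquad \varphi=V'/U'.
$$
Near $0$, the function $G$ is real exactly on the $2k$ arcs issuing from $0$ where $u=0$, and on the $2(l-k)$ arcs where $\operatorname{Im}\varphi=0$. On an arc of both kinds we would have $dv=\varphi\,du=0$, so $f$ would vanish on it. By analyticity, the arcs therefore meet only at $0$. On a small circle $z=re^{i\vartheta}$, both $\arg U$ and $\arg\varphi$ have positive derivative.

On an arc of the first kind, $U=i\sigma$ with $\sigma$ real and monotone. Hence $G=\int_0^\sigma\operatorname{Im}\varphi\,d\sigma$ has the sign of $\sigma\operatorname{Im}\varphi$, while
$$
\partial_\vartheta\operatorname{Im}G=-\sigma\operatorname{Im}\varphi\;\partial_\vartheta\arg U .
$$
Thus $\arg G$ decreases as the circle crosses this arc.

On an arc of the second kind, $G=\int_0^\varphi u\,d\varphi$ has the sign of $u\varphi$, while $\partial_\vartheta\operatorname{Im}G=u\varphi\,\partial_\vartheta\arg\varphi$. Here $\arg G$ increases.

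So $G\neq0$ on the circle, its winding number is $(l-k)-k$, and $W_f$ has index $l-k-1$. The sum of all indices is $-1$, which is (3.2). ∎

For analytic $f$, Theorem 3.4 reduces to the Gauss–Lucas theorem and the count of the zeros of $f'/f$.

## 4 Backward orbits

By (2.2) and Lemma 3.1(2),
$$
\text{if } f(w)\ne0, \text{ then every closed half-plane containing } w \text{ meets } Z^+(P_w). \tag{4.1}
$$
This pushes backward orbits outward. The main difficulty is that they might stall at a wild zero, where Newton's method can behave irregularly; compare Griewank and Osborne [8]. We exclude this first.

**Proposition 4.1.** Let $0$ be a wild zero of $f\in\mathcal P_n$, and let $I$ be an open arc of the unit circle. There is no set $\mathcal V\subset\{f\ne0\}$ accumulating at $0$ such that, for all $w\in\mathcal V$:

1. $w$ and $Z^+(P_w)$ lie in $\operatorname{Re}(\bar\xi z)<0$ for every $\xi\in I$;
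2. every zero $z\ne0$ of $P_w$ in a fixed neighborhood of $0$ belongs to $\mathcal V$;
3. $P_w(0)\ne0$ if $Df(0)\ne0$.

*Proof.* Suppose that $\mathcal V$ exists. The symbol $o(1)$ refers to $w\to0$ in $\mathcal V$. Lemma 3.1 and (4.1) give the following two facts for $\xi\in I$.

**(A)** For $w\in\mathcal V\cup\{0\}$, the function $\operatorname{Im}(\overline{P_w}\,\partial_{i\xi}P_w)$ does not change sign in $\operatorname{Re}(\bar\xi z)\ge0$. For $w\in\mathcal V$, it vanishes there only at zeros of $P_w$.

**(B)** For $w\in\mathcal V$ near $0$, the polynomial $P_w$ has a zero $z\in\mathcal V$ with $\operatorname{Re}(\bar\xi z)\ge\operatorname{Re}(\bar\xi w)$.

Both are unaffected by real-linear changes in the target, which we now make freely. We also use the following observation.

**(C)** There is no bounded function $e>0$ on a set $\mathcal V'$ accumulating at $0$ such that every $w\in\mathcal V'$ near $0$ has a successor $z\in\mathcal V'$ with
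$$
|z|\le(1+2e(w))|w|,\qquad e(z)\ge2e(w).
$$
Indeed, along a chain of successors $\sum e\le2\sup e$. A chain starting close enough to $0$ therefore stays near $0$ and continues forever, which makes $e$ unbounded.

*Step 1: the type is $(k,k+1)$.* If $k\ge2$, then $P_0$ has the same type as $f$, and Lemma 3.3 applies by (A). If $k=1$, then $P_w(0)$ is real and non-zero. By (A), $\partial_{i\xi}P_w(0)=D^2f(0)[i\xi,w]$ is not real, so $l=2$.

*Step 2: $\mathcal V$ is tangent at $0$ to a ray on which $u_0=v_0=0$.* Fix $\xi\in I$ with $u_0(\eta)v_0(\eta)\ne0$, where $\eta=i\xi$. Write the points of $\mathcal V$ as $h(\tau\eta-\xi)$ with $h>0$. By assumption 1, $\tau$ is bounded. Let $T$ be the compact set of its limit values as $h\to0$. The polynomials
$$
a(\tau)=u_0(\tau\eta-\xi),\qquad b(\tau)=v_0(\tau\eta-\xi)
$$
have degrees $k$ and $k+1$, and simple real roots.

Let $\tau'\in T$. We pass to the limit in $P_w(z)=0$, with $z$ from (B). This gives $\tau\in T$ and $\lambda=\lim h(z)/h(w)\in[0,1]$ with
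$$
\begin{aligned}
(\tau-\tau')\,a'(\tau)&=(k-(k-1)\lambda)\,a(\tau),\\
(\tau-\tau')\,b'(\tau)&=(k+1-k\lambda)\,b(\tau).
\end{aligned} \tag{4.2}
$$
Consequently the conditions $\tau=\tau'$, $a(\tau)=0$ and $b(\tau)=0$ are equivalent. If $k=1$, the first equation says $a(\tau')=0$. Then $T$ is a single point, and it is a common root.

Let $k\ge2$, and put
$$
\Delta=ab'-a'b,\qquad \Gamma=(k+1)a'b-kab'.
$$
By (A) for $P_0$ and homogeneity, we may assume $\Delta\ge0$. The partial fraction expansion of $b/a$ then shows that $\Delta>0$ wherever $a\ne0$, and that $ab$ has the sign of $\tau$ for large $|\tau|$.

Up to a constant factor, $\Gamma$ is the Jacobian of $(u_0,v_0)$. By harmonicity, this Jacobian is $|z|^{2k-2}$ times a non-zero real linear form. Also, $\Gamma\le0$ at all roots of $ab$. Hence $\{\Gamma\ge0\}$ is empty or is a half-line with no root of $ab$ in its interior.

If $\tau\ne\tau'$, then (4.2) gives
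$$
\Delta(\tau)=(1-\lambda)c,\qquad\Gamma(\tau)=\lambda c,\qquad c=\frac{a(\tau)b(\tau)}{\tau-\tau'},
$$
so $c>0$. Thus $\Gamma(\tau)\geq0$ in all cases. Suppose that the half-line is $[\sigma,\infty)$; the other case is symmetric. There $ab\ge0$, and hence $\tau\ge\max\{\sigma,\tau'\}$. Taking $\tau'=\max T$ shows that $\max T$ is a common root in the half-line, so it equals $\sigma$. For any $\tau'\in T$ we now get $\tau=\sigma$, and hence $\tau'=\sigma$. This completes Step 2.

After a rotation and a scaling of $u$ and $v$, the ray is the positive real axis, and
$$
u_0=\operatorname{Im}z^k,\qquad v_0=\operatorname{Im}z^{k+1}.
$$
Write $z=x+iy$. If $k=1$, we subtract a multiple of $v$ from $u$ to get $u=y+c_0\operatorname{Re}z^2+O(|z|^3)$. If in addition $c_0=0$, then Lemma 3.3 for $P_0$ gives
$$
u=y+c_1\operatorname{Re}z^3+c_2\operatorname{Im}z^3+O(|z|^4),\qquad (c_1,c_2)\ne(0,0).
$$
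The zero in (B) satisfies $|z|\le(1+o(1))|w|$, and in this situation $\operatorname{Re}P_w(z)=0$ reads
$$
\operatorname{Im}w=-c_1|z|^2(3|w|-2|z|)+o(|z|^2|w|). \tag{4.3}
$$
The next three steps cover all cases.

*Step 3: $k=1$, $c_0=0$, $c_1\ne0$.* By (4.3), $c_1\operatorname{Im}w<0$. We have
$$
\operatorname{Im}P_w(z)=2(\operatorname{Re}w-x)y+2x\operatorname{Im}w+O\bigl(|z|^2(|z|+|w|)\bigr).
$$
Choose $\varepsilon$, then $\delta$, then $|w|$ small. For each $x\in[-\delta,0)$, this function is strictly increasing in $y$ and changes sign on $|y|\le\varepsilon|x|$. Its zeros there form a curve from $0$ to the line $x=-\delta$.

Along this curve, $\operatorname{Re}P_w$ passes from $\operatorname{Im}w$ to approximately $2c_1\delta^3$, and so changes sign. Thus $P_w$ has a small zero $z\ne0$ in a narrow sector about the negative real axis. This contradicts assumptions 1 and 2.

*Step 4: $k\ge2$, or $k=1$ and $c_0=c_1=0$.* In the second case, $\operatorname{Im}w=o(|w|^3)$ by (4.3). We then replace $(u,v)$ by $(v,u/c_2)$ and put $k=2$. The linear part of $f$ enters $P_w$ only through the constant $\operatorname{Im}w$. In both cases, with $r=|w|$,
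$$
r^{-k}\operatorname{Re}P_w(w+r\zeta)\to\operatorname{Im}Q_k(\zeta),\qquad
r^{-k-1}\operatorname{Im}P_w(w+r\zeta)\to\operatorname{Im}Q_{k+1}(\zeta),
$$
where $Q_k(0)=0$ and $Q_k'(\zeta)=-k(k-1)\zeta(1+\zeta)^{k-2}$.

Both functions on the left are harmonic and have a critical point at $\zeta=0$. In a suitable conformal coordinate $\chi=\chi_w(\zeta)$ near $0$, they become
$$
\alpha-\operatorname{Im}\chi^2\qquad\text{and}\qquad S(\chi)=\beta+\operatorname{Im}(\gamma_2\chi^2+\gamma_3\chi^3+\cdots).
$$
Here $\alpha=u(w)/|w|^k\to0$ and $\beta\to0$. The coordinate converges to the branch of $\sqrt{-Q_k}$ with positive derivative at $0$. The limits of all $\gamma_j$ are real. That of $\gamma_3$ is negative, since $Q_{k+1}'/Q_k'=\frac{k+1}{k-1}(1+\zeta)$.

Fix a small $\delta>0$ and consider the arc
$$
K=\{\chi:\operatorname{Im}\chi^2=\alpha,\ |\operatorname{Re}\chi|\le\operatorname{Im}\chi\le\delta\}.
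$$
Its upper end is close to $i\delta$, so $S(\chi)>0>S(-\chi)$ there. At its lower end, either $\chi=0$ or $\arg\chi\in\{\pi/4,3\pi/4\}$, and
$$
S(\chi)-S(-\chi)=2\operatorname{Im}(\gamma_3\chi^3)+O(|\chi|^5)\le0.
$$
Hence $S$ vanishes somewhere on $K\cup(-K)$. We obtain a zero $z=w+r\zeta\in\mathcal V$ of $P_w$ with
$$
\zeta\ne0,\qquad|\operatorname{Im}\zeta|\ge|\zeta|/2,\qquad |u(w)|/|w|^k\le C|\zeta|^2 .
$$

Put $e(w)=|\zeta|$. By Step 2, $e(w)\to0$. Since $u(z)=Du(z)(z-w)$ and the step is transversal to the real axis, $|u(z)|/|z|^k\ge e(w)/4$ for small $w$. The same construction at $z$ now gives $Ce(z)^2\ge e(w)/4$. Thus $e(z)\ge2e(w)$ near $0$, contradicting (C).

*Step 5: $k=1$, $c_0\ne0$.* Dividing $u$ by $c_0$, we get $f=\kappa y+z^2+O(|z|^3)$ with real $\kappa\ne0$. Then
$$
P_w(w+\zeta)=f(w)-\zeta^2+O\bigl(|\zeta|^2(|w|+|\zeta|)\bigr).
$$
By comparison of winding numbers, $P_w$ has zeros $z_\pm=w+\zeta_\pm\in\mathcal V$ with $\zeta_\pm=\pm\sqrt{f(w)}\,(1+o(1))$. Put $e(w)=|f(w)|^{1/2}/|w|$. Both zeros have argument $o(1)$ by Step 2, so $e(w)\le1+o(1)$.

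We claim that $\arg f(w)\to0$. Fix $0<\varepsilon<1$ and suppose $|\arg f(w)|\ge\varepsilon$. Then $|\operatorname{Im}\zeta_\pm|\ge\varepsilon|\zeta_\pm|/4$ for small $w$, and
$$
f(z_\pm)=Df(z_\pm)\zeta_\pm=\kappa\operatorname{Im}\zeta_\pm+o(|\zeta_\pm|).
$$
For one of the two zeros $z$, the value $f(z)$ has argument close to $\pi$ and modulus at least a constant times $|f(w)|^{1/2}$. Hence $e(z)\ge2e(w)$. By (C), such points $w$ cannot accumulate at $0$, which proves the claim. Therefore
$$
\zeta_\pm=\pm e(w)|w|(1+o(1)),\qquad u(w)=e(w)^2|w|^2(1+o(1)). \tag{4.4}
$$

Use $(x,u)$ as local coordinates, and write $v=V(x,u)=2xu/\kappa+O(|z|^3)$. Since the zero is isolated, $g(x)=V(x,0)=g_\mu x^\mu+\cdots$ with $g_\mu\ne0$ and $\mu\ge3$. At $z=z_\pm$, the equation $f(z)=Df(z)\zeta$ gives $V_x\operatorname{Re}\zeta=V-uV_u$, that is,
$$
\bigl(g'(x)+(2/\kappa+o(1))u\bigr)\operatorname{Re}\zeta=g(x)+O(u^2|z|).
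$$
The last term is $o(|u\zeta|)$, because $u=O(|\zeta|)$. Inserting (4.4) and $x=\operatorname{Re}w+\operatorname{Re}\zeta$, we obtain
$$
(1+o(1))\,\gamma\,x^{3-\mu}e(z_\pm)^2=\mu-1\mp\frac{1+o(1)}{e(w)},\qquad \gamma=-\frac2{\kappa g_\mu}. \tag{4.5}
$$

The equation for $z_-$ shows that $\gamma>0$. The equation for $z_+$ then gives $e(w)\ge1/(\mu-1)-o(1)$. So $e$ lies between two positive constants near $0$. The equation for $z_-$ now forces $\mu=3$ and $\gamma\ge3$. In particular,
$$
e(w)\ge\tfrac12-o(1),\qquad 3e(z_+)^2\le2-\frac1{e(w)}+o(1).
$$
We start from $e\le1+o(1)$ and apply the second inequality twice. This gives first $e\le1/\sqrt3+o(1)$ and then $e\le0.3+o(1)$, contradicting the first inequality. ∎

For $|\xi|=1$ and $\varepsilon>0$, let $\Sigma(\xi,\varepsilon)=\{z\ne0:|\arg(z/\xi)|<\pi/2+\varepsilon\}$.

**Theorem 4.2.** Let $f\in\mathcal P_n$, $n\ge2$. There is a null set $\mathcal N$ with the following property. Suppose that $w_0\notin\mathcal N$, $|\xi_0|=1$, and
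$$
\operatorname{Re}\bigl(\bar\xi_0(w_0-z_*)\bigr)>0\quad\text{for every multiple tame zero } z_*. \tag{4.6}
$$
Then the backward orbit of $w_0$ avoids $\mathcal C$ and has unbounded intersection with $\Sigma(\xi_0,\varepsilon)$ for every $\varepsilon>0$.

*Proof.* We first discard exceptional points. If $z\in\mathcal C$ is a zero of $P_w$, then $f(z)$ lies in the range of $Df(z)$, so $W_f(z)=0$. There are finitely many such $z$ by Theorem 3.4. Each of them confines $w$ to a line, unless $f(z)=0$ and $Df(z)=0$.

Consider a wild zero of type $(k,l)$ with $k\ge2$, placed at $0$. For $w\ne0$, it is a wild zero of $P_w$ of type $(k-1,l-1)$, with leading forms $\partial_wu_0$ and $\partial_wv_0$. For $w$ outside finitely many lines, these forms have no common zero on the unit circle, since the Jacobian of $(u_0,v_0)$ has only finitely many zeros there. If $l=k+1$, one form is even and the other is odd, so the index is $0$.

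Let $\mathcal N$ consist of all these lines, the zeros of $f$, and their forward images. It is a null set. Let $M_t$ be the set of multiple tame zeros, and $M_w$ the set of wild zeros with $k\ge2$ and $l\ge k+2$. The backward orbit $\mathcal V$ of $w_0\notin\mathcal N$, including $w_0$, satisfies
$$
Z^+(P_w)\subset\mathcal V\cup M_t\cup M_w\qquad(w\in\mathcal V). \tag{4.7}
$$
After adding $\mathcal C$ to $\mathcal N$, it also avoids $\mathcal C$.

Suppose that $\mathcal V\cap\Sigma(\xi_0,\varepsilon)$ is bounded, and put $Y=\overline{\mathcal V}\cup M_w$. For $\xi$ near $\xi_0$, condition (4.6) persists and $\operatorname{Re}(\bar\xi z)$ attains its maximum on $Y$. By convexity of the support function, the maximum point $w(\xi)$ is unique for all but countably many $\xi$.

Such a point $w=w(\xi)$ is a zero of $f$. Otherwise $w\in\overline{\mathcal V}$, and (4.1) gives $z\in Z^+(P_w)$ with $z\ne w$ and $\operatorname{Re}(\bar\xi z)\ge\operatorname{Re}(\bar\xi w)$. For $w'\in\mathcal V$ near $w$, the polynomial $P_{w'}$ has a zero of positive index near $z$. Hence $z\in Y$ by (4.6) and (4.7), contrary to uniqueness.

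Since $f$ has finitely many zeros, one of them, say $0$, is the unique maximum point for two values of $\xi$. It is then the unique maximum point on the arc $I$ between them. We go through the possibilities.

- It is not in $M_t$, by (4.6).
- It is not in $M_w$, by Lemmas 3.1(1) and 3.3 applied to $P_{w_0}$. Thus $0\in\overline{\mathcal V}$.
- It is not non-singular. Otherwise it has a forward invariant neighborhood omitting $w_0$, and this neighborhood is disjoint from $\mathcal V$.

So $0$ is wild, and $\mathcal V$ has the three properties in Proposition 4.1. This is a contradiction. ∎

**Corollary 4.3.** If $f\in\mathcal P_n$ has no multiple tame zero, then the basin of every non-singular zero is unbounded.

## 5 Finding one zero

Zeros may cluster at arbitrarily small scales, so local convergence theorems give no uniform bound. We follow orbits through the successive scales.

**Proposition 5.1.** Let $f_j\to f$ be harmonic polynomials of bounded degree, and let $0$ be a tame zero of $f$. For all $|\xi|=1$ and $\varepsilon>0$, there is a non-empty open set
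$$
U\subset\Sigma(\xi,\varepsilon)\cap\{|z|<\varepsilon\}
$$
such that $U\subset B(f_j)$ for infinitely many $j$.

*Proof.* We use induction on the order $k$ of the zero, and pass to subsequences freely. For $k=1$, the claim follows from local convergence of Newton's method.

Let $k\ge2$. The zero has index $\pm k$, so $f_j$ has a zero tending to $0$. After translations tending to $0$ and convergent linear changes in the target, we may assume that $f_j(0)=0$ and that the part of degree $k$ of $f_j$ is $z^k$. Then $r_j=\rho_k(f_j)\to0$.

Take $r<\varepsilon$ and $R$ from Lemma 2.2, with $\theta<\min\{\varepsilon,1\}/2$. If $r_j=0$ infinitely often, then $\{|z|<r\}\subset B(f_j)$ for these $j$, and we are done. Otherwise,
$$
F_j(\zeta)=r_j^{-k}f_j(r_j\zeta)\longrightarrow F\in\mathcal P_k,\qquad F(0)=0,\quad\rho_k(F)=1.
$$
In particular, $F$ is not of the form $(\zeta-c)^k$. Its tame zeros therefore have order less than $k$.

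We claim that there are a direction $\xi_0$ within angle $\varepsilon/4$ of $\xi$ and a non-empty open set $U'$, contained in $B(F_j)$ along a subsequence, whose points satisfy (4.6) for $F$.

If $F$ has no multiple tame zero, it has a non-singular zero by Theorem 3.4. A small neighborhood of that zero will do.

Otherwise, choose $\xi_1$ near $\xi$ and a small $\varepsilon_1>0$ such that one multiple tame zero $z_1$ maximizes $\operatorname{Re}(\overline{\xi'} z)$ among these zeros for all $\xi'$ within angle $\varepsilon_1$ of $\xi_1$. The induction hypothesis gives an open set $U'\subset z_1+\Sigma(\xi_1,\varepsilon_1)$. The sector $\Sigma(\xi_1,\varepsilon_1)$ is the union of the half-planes $\operatorname{Re}(\overline{\xi'}z)>0$ for these $\xi'$. Shrinking $U'$ proves the claim.

By Theorem 4.2, some $\zeta_0\in\Sigma(\xi,\varepsilon/2)$ with $|\zeta_0|>2R$ is mapped into $U'$ by an iterate of $H_F$. Hence a fixed neighborhood $V$ of $\zeta_0$ lies in $B(F_j)$ for all large $j$ in the subsequence.

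With $\lambda=1-1/k$, choose $N_j$ such that $\mu_j=r_j\lambda^{-N_j}$ satisfies $\lambda r/2<\mu_j|\zeta_0|\le r/2$. By Lemma 2.2,
$$
\Phi_j(\zeta)=r_j^{-1}H_{f_j}^{N_j}(\mu_j\zeta)=\zeta e^{E_j(\mu_j\zeta)}\qquad\text{for } |\zeta_0|/2\le|\zeta|\le2|\zeta_0| .
$$
The contraction principle in the coordinate $\log\zeta$ gives $\zeta_j$ with $\Phi_j(\zeta_j)=\zeta_0$ and $|\log(\zeta_j/\zeta_0)|\le\theta$. The $\Phi_j$ are uniformly Lipschitz, so they map disks of a fixed radius about $\zeta_j$ into $V$. A small disk about a limit point of $\mu_j\zeta_j$ is the required set $U$. ∎

**Theorem 5.2.** For every $n\ge1$ there is a $\delta_n>0$ with the following property. Let $f=p+\overline q$ with $\deg p=n>\deg q$ have all its zeros in the closed unit disk. Then:

1. The basin of some zero of $f$ contains a disk of radius $\delta_n$ inside $\{|z|<2\}$.
2. The harmonic Newton iteration converges to a zero of $f$ from at least one point of the finite set
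$$
\mathcal S_n=\delta_n(\mathbb Z+i\mathbb Z)\cap\{|z|<2\}.
$$

*Proof.* The set $B(f)$ is a disjoint union of open basins, so a disk in $B(f)$ lies in a single basin. If 1 fails, there are thus $f_j\in\mathcal P_n(\mathbb D)$ such that $B(f_j)\cap\{|z|<2\}$ contains no disk of radius $1/j$.

By Corollary 3.2, a subsequence converges to some $f\in\mathcal P_n$. By Theorem 3.4, $f$ has a tame zero. Its index is non-zero, so it is a limit of zeros of the $f_j$ and lies in the closed unit disk. Proposition 5.1 at this zero gives a contradiction.

Part 2 follows because every disk of radius $\delta_n$ meets the grid. ∎

## 6 Finding all zeros

Theorem 5.2 cannot be extended to all zeros. The obstruction already occurs for
$$
F_a(z)=z^2+z+\bar z+a^2,\qquad0\le a<1 .
$$
For $a>0$, this polynomial has four non-singular zeros: $\pm ia$, $-1-\sqrt{1-a^2}$ and $z_a=-1+\sqrt{1-a^2}$.

**Lemma 6.1.** There is an open set $G$ of full measure such that every compact subset of $G$ lies, for all small $a>0$, in the union of the basins of the three zeros other than $z_a$.

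*Proof.* With $D=|z|^2+x$, the Newton map $x+iy\mapsto x'+iy'$ is
$$
x'=\frac{x(|z|^2-a^2)}{2D},\qquad y'=\frac{y(|z|^2+2x+a^2)}{2D}.
$$
For $a>0$, write $a=2\mu/(1+\mu^2)$ with $0<\mu<1$, and let $T_a=\{x>0,\ |y|>a+\mu x\}$. With $h=y-a$, we have
$$
2D(y'-a-\mu x')=(h-\mu x)(x^2+h^2+ah+ax/\mu).
$$
On $T_a$ we also have $0<x'<x/2$ and $0<y'/y<1$. Hence $T_a$ is forward invariant, and its orbits converge to $\pm ia$.

Now let $a=0$. Let $G$ be the open set of points whose orbit, without meeting $\mathcal C$ before, enters $\{x>0,\ y\ne0\}$ or the basin of the non-singular zero $-2$. Every compact subset of $\{x>0,\ y\neq0\}$ lies in $T_a$ for small $a$. Thus compact subsets of $G$ have the stated property.

It remains to show that $G$ has full measure. The inverse branches $w\pm\sqrt{F_0(w)}$ preserve null sets, so almost every orbit avoids $\{xyD=0\}$. Suppose that such an orbit stays in $x<0$. Then $D>0$ throughout, and $t=1+2x/|z|^2\in(-1,1)$. With $c=y/x$, we find
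$$
c'=tc,\qquad 1-t'=\gamma(1-t^2),\qquad\gamma=\frac{1+c^2}{1+c'^2}\ge1 .
$$
Since $|c|$ is non-increasing along the orbit, $\gamma\to1$. From $|t'|\le\max\{t^2,\gamma-1\}$ we obtain $t\to0$, and then $c\to0$. Therefore $x=-2/((1-t)(1+c^2))\to-2$, and the orbit converges to $-2$. ∎

**Theorem 6.2.** Let $n>m\ge1$, let $\nu$ be a finite Borel measure on $\mathbb C$, and let $\varepsilon>0$. There is a harmonic polynomial with $\deg p=n$ and $\deg q=m$ such that:

1. All its zeros are non-singular and lie in the unit disk.
2. One of its zeros $z_*$ satisfies $\nu(A(z_*))<\varepsilon$.

In particular, taking a counting measure, no finite set of initial points finds all zeros of all these polynomials.

*Proof.* We first construct polynomials $f_j$ of the given degrees, with non-singular zeros in $|z|<3$, each having a basin $A_j$ such that
$$
\text{almost every point lies in only finitely many } A_j. \tag{6.1}
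$$
For $n=2$, Lemma 6.1 gives this with $f_j=F_{a_j}$ and $a_j\to0$.

Let $n\ge3$, and take compact sets $K_j$ whose interiors increase to $G$. Put
$$
f_j(z)=z^n+z^2+r_j(z+\bar z)+r_j^2a_j^2+\tau_j\bar z^m+\tau_j' .
$$
Choose $a_j\to0$ according to Lemma 6.1 for $K_j$. Then choose $r_j>0$, and afterwards $\tau_j>0$ and $\tau_j'$, so small that $r_j^{-2}f_j(r_j\zeta)$ is within $1/j$ of $F_{a_j}$ and has a zero near $z_{a_j}$ whose basin misses $K_j$. By Sard's theorem, $\tau_j'$ can be chosen so that all zeros are non-singular. The corresponding basin $A_j$ of $f_j$ misses $r_jK_j$, and $f_j\to p_0=z^n+z^2$.

Apply Lemma 2.2 with $k=2$ and $\theta=1/2$, after normalizing the quadratic part in the target. Pass to a subsequence and choose $N_j$ with $2^{N_j}r_j\to\mu>0$. By a diagonal argument, for every $i\ge0$ the maps $r_j^{-1}H_{f_j}^{N_j-i}$ converge locally uniformly on the annulus $2^{-i}R\mu<|z|<r$. Their limits are locally bi-Lipschitz, and so send almost every point into $G$. Hence almost every point of $|z|<r$ has a neighborhood that misses $A_j$ for large $j$.

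The critical points of the rational map $H_{p_0}$ are the simple zeros of $p_0$ and the zeros of $p_0''$. The attracting fixed point $0$ attracts a critical point. By rotational symmetry, it attracts all zeros of $p_0''$. Thus $H_{p_0}$ is hyperbolic, its Julia set has area zero, and all other orbits converge to zeros of $p_0$; see [2, Ch. V.2]. Almost every orbit therefore reaches one of the neighborhoods just found, or converges to a simple zero of $p_0$. Both events are stable under perturbation, which proves (6.1).

Finally, consider $f_j(8(z-c))$ with $|c|<1/2$. Its zeros lie in the unit disk, and $c+A_j/8$ is one of its basins. By (6.1), Fubini's theorem and dominated convergence,
$$
\int_{|c|<1/2}\nu(c+A_j/8)\,d\operatorname{area}(c)\longrightarrow0 .
$$
A suitable choice of $j$ and $c$ completes the proof. ∎

## 7 Attracting cycles

We perturb an arrangement of lines of the kind used by Wilmshurst [18] to obtain $n^2$ zeros.

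**Theorem 7.1.** For every $n\ge3$ there is an $f\in\mathcal P_n$ with $n^2$ non-singular zeros such that $H_f$ has an attracting cycle of period two.

*Proof.* The function
$$
R(z)=\frac{(1-z)^{n-1}(1+(n-1)z)}{1-nz}
$$
is asymptotic to a real multiple of $z^{n-1}$. Hence it is real at points $z_1\to\infty$ with $\arg z_1\to\pi/(n-1)$. Take such a point of large modulus, put $\epsilon=1/z_1$, and let
$$
u(z)=\operatorname{Im}\,(z/z_1)^n,\qquad v(z)=\operatorname{Im}\frac{(1-z)^n}{1-nz_1}.
$$

The zero sets consist of $n$ lines through $0$ and $n$ lines through $1$, and $u(1)v(0)\ne0$. Moreover, $z_1^n/(1-nz_1)$ is not real, because the quotient of $R(z_1)$ by it is
$$
(\epsilon-1)^{n-1}(\epsilon+n-1)=(-1)^{n-1}\bigl(n-1-n(n-2)\epsilon+O(|\epsilon|^2)\bigr)\notin\mathbb R .
$$
Thus the parts of degree $n$ of $u$ and $v$ are independent, and no two of the lines are parallel. So $f_0=u+iv$ has $n^2$ non-singular zeros. By the choice of $z_1$,
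$$
v(0)+Dv(0)z_1=0,\qquad f_0(z_1)-Df_0(z_1)z_1=0 .
$$
The kernel of $Du(z_1)$ is $\mathbb Rz_1$. Also $Dv(z_1)z_1=v(z_1)\ne0$, since $v$ has only simple zeros on that line. Hence $z_1$ is not critical, and $H_{f_0}(z_1)=0$.

Let $\ell=D^2v(0)[z_1,\cdot\,]$ and $s\in\mathbb R$. With $t=z/z_1$, put
$$
h(z)=\operatorname{Im}t+\operatorname{Re}(ct^2)-\frac{\operatorname{Re}c}{n-1}\operatorname{Re}t^n,
$$
where $c\in\mathbb C$ is chosen so that $D^2h(0)[z_1,\cdot\,]=s\ell$. Then
$$
h(0)+Dh(0)z_1=0,\qquad h(z_1)-Dh(z_1)z_1=0.
$$
The functionals $Dv(0)$ and $Dh(0)$ are independent; let $e_0,e_1$ be the dual basis. For small real $\delta\ne0$, the Newton map of $f=f_0+\delta h$ therefore has the cycle $0\mapsto z_1\mapsto0$.

From $Df\,DH_f=-D^2f[H_f(z)-z,\cdot\,]$ we obtain
$$
DH_f(0)\zeta=-\ell(\zeta)(e_0+se_1).
$$
The derivative of the return map thus has rank at most one. As $\delta\to0$, its trace tends to $-\ell(Me_0)-s\,\ell(Me_1)$, where $M=DH_{f_0}(z_1)$.

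We check that $\ell(Me_1)\ne0$. The vector $e_1$ is a non-zero real multiple of $z_1-1/n$. Write $M(z_1-1/n)=z_1\omega$. Since $R(z_1)$ is real, the formula for $DH_{f_0}$ gives
$$
\operatorname{Im}\omega=-\frac{n-1}{n}\operatorname{Im}\epsilon,\qquad
\operatorname{Im}\frac{\omega}{n-1+\epsilon}=(n-1)\operatorname{Im}\frac{1-\epsilon/n}{(1-\epsilon)(n-1+\epsilon)} .
$$
Expanding in $\epsilon$ yields $\omega\to-(n-1)(n-2)\ne0$. Also $\ell(\zeta)=-(n-1)\operatorname{Im}\bigl(\zeta/(1-\epsilon/n)\bigr)$. Since $\arg z_1\to\pi/(n-1)$, we get $\ell(z_1\omega)\ne0$ for large $|z_1|$.

Choose $s$ so that the limit of the trace is $0$. For small $\delta$, the cycle is attracting and the $n^2$ non-singular zeros persist. A linear change in the target puts $f$ in $\mathcal P_n$. ∎

**Remark 7.2.** By Bézout's theorem, the real system $\operatorname{Re}f=\operatorname{Im}f=0$ has no non-real solutions. The zeros and the cycle persist under all small perturbations among real polynomial maps of degree $n$. So the assertion in [4, Conj. 2] that the basins of the roots have full measure fails on an open set of maps.

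## 8 Summary and Outlook

A finite set depending only on the degree finds one zero of every normalized harmonic polynomial. A finite set finding all zeros exists in the analytic case [10], and for no pair of degrees $n>m\geq1$. The positive result rests on the existence of a tame zero (Theorem 3.4) and on the escape of backward orbits (Theorem 4.2).

It remains open whether $\mathcal S_n$ can be chosen of polynomial size, as for analytic polynomials. Quantitative versions of Theorems 3.4 and 4.2 would be a first step. Theorem 7.1 leaves De Leo's conjecture open for two quadratic equations. Finally, poles contribute additional terms to the argument principle [6] and to (3.2), so the rational harmonic functions of gravitational lensing need a separate analysis.
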